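\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb,amsthm,parskip,xspace}
\usepackage[margin=1.1in]{geometry}

\newcommand{\ff}{\mathbb F}
\newcommand{\qq}{\mathbb Q}
\newcommand{\ug}{\textsf{UniqueGames}\xspace}
\newcommand{\gug}{\textsf{GroupUniqueGames}\xspace}
\newcommand{\UG}{\textsf{\textup{UG}}}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\sat}{sat}
\DeclareMathOperator{\cl}{cl}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{A Short Proof that Unique Games\\ Cannot Be Approximated Symmetrically}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of Tucker-Foltz's theorem that fixed point logic with counting (FPC) cannot approximate Unique Games to within any constant factor. For each ratio $\alpha$, the lower bound holds with $q = O(\alpha^{-2}\log(1/\alpha))$ labels, even when all constraints are translations in an Abelian group. We choose the constraints so that a vertex can always be labelled consistently with any two of its neighbours. Duplicator's strategy in the bijective pebble game then comes down to the fact that a forest has average degree less than two. Apart from the standard connection between FPC and that game, the proof is self-contained.
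\end{abstract}

\section{Introduction}\label{secIntro}

How closely can an efficient algorithm estimate the optimal value of a hard optimization problem? For arbitrary polynomial time algorithms, negative answers rest on the assumption that $\mathsf{P} \neq \mathsf{NP}$. For algorithms definable in \emph{fixed point logic with counting (FPC)}, which must treat symmetric parts of their input alike, they can be proved outright. Atserias and Dawar \cite{AD} did so for \textsf{3XOR}, \textsf{3SAT} and several other problems.

Tucker-Foltz \cite[Theorem 4.4.7]{Thesis} extended this to \ug, showing that for every $\alpha > 0$ there is a label set on which no FPC-definable algorithm attains ratio $\alpha$. The proof places a random affine subspace on each edge of a graph of high girth, and discards the edges that lie on a long path whose subspaces fail to span. Duplicator then maintains a partial isomorphism over a minimal tree through the pebbled vertices, repairing it as the tree changes from round to round. The published version \cite{Journal} also obtains a $(\frac12, \frac13 + \delta)$ gap. Later, Dawar and Moln\'ar \cite{DM} proved that FPC cannot separate satisfiable 2-to-2 games from highly unsatisfiable ones. This gives a $(\frac12, \delta)$ gap for \ug, but it rests on the analysis behind the 2-to-2 Games Theorem \cite{KMS}. A recent preprint \cite{OpenAI} presents a proof of the Unique Games Conjecture itself, which is a statement of $\mathsf{NP}$-hardness. We use none of these results.

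In Section \ref{secResults} we reprove the theorem of \cite{Thesis} in full (Theorem \ref{thmMain}), including the bound $q = O(\alpha^{-2}\log(1/\alpha))$ on the number of labels.\footnote{This is the bound stated in \cite{Thesis}. The parameters chosen there give a larger one; see Appendix \ref{appGrowth}.} We keep the outer form of that construction: cosets of subspaces on a graph of high girth, random shifts, and the label-lifting operation adapted from \cite{ABD,AD}. Two changes shorten the argument. First, the subspaces are explicit, and any \emph{two} that meet at a vertex already span the whole group, so no paths need to be examined and no edges discarded. The exact-value lower bound in \cite[Sec.\ 4.3]{Thesis} uses this property for the Klein four-group; we obtain it for large groups from a standard pairwise independent hash family \cite{CW}. Second, the minimal trees are replaced by a canonical closure, which only shrinks when a pebble is lifted and only grows when one is placed. Nothing ever has to be repaired.

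Both ideas have precedents in lower bounds for convex relaxations. Pairwise independent linear constraints appear in the work of Tulsiani \cite{Tulsiani} and Chan \cite{Chan}. Closures are combined with pairwise independence by Benabbas, Georgiou, Magen and Tulsiani \cite{BGMT}, and our definition, as a union of small closed sets, is modelled on that of Kothari, Mori, O'Donnell and Witmer \cite{KMOW}. Our contribution is to fit these tools to \ug so that each step takes only a few lines.

\section{Preliminaries}\label{secPrelim}

All graphs are finite and simple. An edge colouring is \emph{proper} if edges with a common endpoint receive different colours.

\subsection{Unique games}

An instance $U$ of $\UG(q)$ consists of variables, which take values in a set of $q$ labels, and constraints $x = \pi(x')$, where $\pi$ is a permutation of the labels. We write $\opt(U)$ for the largest number of constraints that one assignment can satisfy. In a \gug instance, the labels form an Abelian group and each $\pi$ is a translation. Our groups are vector spaces over $\ff_2$, so constraints take the symmetric form $x + x' = z$.

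As in \cite{Thesis}, an instance is encoded as a structure whose universe is the set of variables, with one binary relation $P_\pi$ for each permutation $\pi$. We enter a symmetric constraint in both orders. Counting it twice, or measuring values as fractions, would rescale both of the instances that we compare by the same factor.

\subsection{Background on logic}

We write $\mathbb{A} \equiv_{C^k} \mathbb{B}$ when two structures satisfy the same sentences of $C^k$, the $k$-variable logic with counting quantifiers. The \emph{$k$-pebble bijective game} on $\mathbb{A}$ and $\mathbb{B}$ uses $k$ pairs of pebbles, which start off the board. In each round, Spoiler lifts one pair, and Duplicator names a bijection $f$ between the universes that sends each remaining pebble in $\mathbb{A}$ to its partner in $\mathbb{B}$. Spoiler then places the lifted pair on $x$ and $f(x)$, for any $x$. Duplicator wins if the pebbles define a partial isomorphism after every round.

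\begin{theorem}[Hella \cite{Hella}]\label{thmHella}
$\mathbb{A} \equiv_{C^k} \mathbb{B}$ if and only if Duplicator has a winning strategy in the $k$-pebble bijective game on $\mathbb{A}$ and $\mathbb{B}$.
\end{theorem}

\subsection{Definable inapproximability}

Let $0 < \alpha \leq 1$. An \emph{FPC-definable $\alpha$-approximation algorithm} for $\UG(q)$ is an FPC-interpretation $\Theta$ that maps each instance $U$ to a rational number with
$$\alpha \opt(U) \leq \Theta(U) \leq \opt(U).$$
The output is encoded in binary, by unary relations on a linearly ordered set. We need only the following standard property of FPC.

\begin{theorem}[{see \cite{Otto} and \cite[Secs.\ 2.1 and 2.2]{AD}}]\label{thmInvariance}
For every FPC-interpretation $\Theta$ with rational output there is a $k \geq 1$ such that $\mathbb{A} \equiv_{C^k} \mathbb{B}$ implies $\Theta(\mathbb{A}) = \Theta(\mathbb{B})$.
\end{theorem}

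This is the usual translation of FPC into $C^k$, composed with an interpretation, together with the fact that a $C^2$ sentence determines the encoding of a rational up to isomorphism.

\section{Results on Unique Games}\label{secResults}

Fix $\alpha \in (0, 1]$ and $k \geq 1$. We construct two $C^k$-equivalent instances whose optimal values have ratio less than $\alpha$, over a group that depends only on $\alpha$. The starting point is a system with one linear equation on each edge of a graph. Random right-hand sides make the system highly unsatisfiable (Section \ref{secSystem}). We lift the system and its homogeneous version to \ug instances (Section \ref{secLift}), and show that Duplicator can hide the difference between them, whatever the right-hand sides are (Section \ref{secGame}).

\subsection{The base system}\label{secSystem}

Let $p = 2^s$ be the least power of two with $p \geq 4/\alpha$, let $d$ be the least power of two with $d \geq 12ps$, and put $q := pd$. Since $4 \leq p < 8/\alpha$, we have
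\begin{equation}\label{equQ}
q < 24sp^2 \leq p^6 \qquad \text{and} \qquad q < 1536\,\alpha^{-2}\log_2(8/\alpha).
\end{equation}
Let $K$ be the field with $d$ elements, let $W := \ff_2^s$, and fix an $\ff_2$-linear surjection $\lambda: K \to W$. The label set is the additive group $A := K \times W$, of order $q$. For each $c \in K$, define a linear surjection $h_c: A \to W$ by
$$h_c(y, w) := \lambda(cy) + w.$$

\begin{lemma}\label{lemTwo}
For distinct $c, c' \in K$ and any $t, t' \in W$, there is an $a \in A$ with $h_c(a) = t$ and $h_{c'}(a) = t'$.
\end{lemma}
\begin{proof}
As $c + c' \neq 0$, some $y \in K$ has $\lambda((c + c')y) = t + t'$. Take $a := (y,\, t + \lambda(cy))$.
\end{proof}

\begin{lemma}\label{lemGraph}
There is a graph $H = (V, E)$ with $n \geq 1$ vertices and $N \geq dn/4$ edges that has a proper edge colouring with $d$ colours and no cycle of length at most $6k$.
\end{lemma}
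\begin{proof}
Add coloured edges greedily; the count is given in Appendix \ref{appGraph}.
\end{proof}

Fix such a graph, identify its colours with the elements of $K$, and write $h_e$ for $h_c$ when the edge $e$ has colour $c$. Given $b: E \to W$, we say that a labelling $g$ of vertices by elements of $A$ \emph{satisfies} the edge $e = \{u, v\}$ if
\begin{equation}\label{equEdge}
h_e(g(u) + g(v)) = b(e).
\end{equation}
For $g: V \to A$, let $\sat_b(g)$ be the number of edges it satisfies.

\begin{lemma}\label{lemRandom}
There is a $b: E \to W$ such that $\sat_b(g) < \alpha N$ for all $g: V \to A$.
\end{lemma}
\begin{proof}
Choose $b$ uniformly at random. A fixed $g$ satisfies each edge independently with probability $1/p$, so the expectation of $2^{\sat_b(g)}$ is $(1 + 1/p)^N \leq 2^{2N/p}$. By (\ref{equQ}) and the bound $N \geq dn/4 \geq 3psn$, the number of labellings is $q^n < 2^{6sn} \leq 2^{2N/p}$. Therefore
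$$\mathbb{E}\Big[\sum_g 2^{\sat_b(g)}\Big] < 2^{4N/p} \leq 2^{\alpha N}.$$
For some $b$ the sum is less than $2^{\alpha N}$, and then so is each of its terms.
\end{proof}

From now on, $b$ is as in Lemma \ref{lemRandom}.

\subsection{The label-lifted instance}\label{secLift}

The \gug instance $U_b$ has a variable $x_v^a$ for each $v \in V$ and $a \in A$. For each edge $e = \{u, v\}$ and all $a, a' \in A$, it has the \emph{bundle} of constraints
\begin{equation}\label{equBundle}
x_u^a + x_v^{a'} = z \qquad \text{for all } z \in A \text{ with } h_e(a + a' + z) = b(e).
\end{equation}
The instance $U_0$ is defined in the same way, with $0$ in place of every $b(e)$. Each instance has $q^2N$ bundles of $d$ constraints, and an assignment satisfies at most one constraint in each bundle.

\begin{lemma}\label{lemValues}
$\opt(U_0) = q^2N$ and $\opt(U_b) < \alpha q^2N$.
\end{lemma}
\begin{proof}
In $U_0$, the assignment $x_v^a := a$ satisfies the constraint with $z = a + a'$ in every bundle.

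Now fix an optimal assignment for $U_b$. Choose $a_v \in A$ uniformly and independently for each $v \in V$, and set $g(v) := x_v^{a_v} + a_v$. Comparing (\ref{equEdge}) with (\ref{equBundle}), we see that $g$ satisfies an edge $\{u, v\}$ exactly when the assignment satisfies a constraint in the bundle between $x_u^{a_u}$ and $x_v^{a_v}$. This bundle is uniformly distributed among the $q^2$ bundles over the edge. Hence $\opt(U_b)/q^2 = \mathbb{E}[\sat_b(g)] < \alpha N$.
\end{proof}

\subsection{FPC-inapproximability of \ug}\label{secGame}

By a \emph{solution on} $T \subseteq V$ we mean a labelling $g: T \to A$ that satisfies (\ref{equEdge}) on every edge with both endpoints in $T$. Lemma \ref{lemTwo} allows us to extend a solution to any new vertex with at most two labelled neighbours. The following definition collects the vertices where this could fail.

Call $T \subseteq V$ \emph{small} if $|T| \leq 6k$; a small set induces a forest in $H$. For $S \subseteq V$ with $|S| \leq k$, an \emph{$S$-core} is a small set $T$ such that every vertex of $T \setminus S$ has at least three neighbours in $T$. The \emph{closure} $\cl(S)$ is the union of all $S$-cores. Since $S$ is an $S$-core, $S \subseteq \cl(S)$. If $S \subseteq S'$ and $|S'| \leq k$, then every $S$-core is an $S'$-core, so $\cl(S) \subseteq \cl(S')$.

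\begin{lemma}\label{lemClosure}
If $|S| \leq k$, then $\cl(S)$ is an $S$-core, and $|\cl(S)| \leq 3|S|$.
\end{lemma}
\begin{proof}
An $S$-core $T$ induces a forest, whose degrees sum to at most $2|T|$. Thus $3(|T| - |S|) \leq 2|T|$, that is, $|T| \leq 3|S| \leq 3k$. It follows that the union of two $S$-cores is small. It inherits the condition on neighbours, so it is again an $S$-core. By induction, so is the union of all of them.
\end{proof}

\begin{lemma}\label{lemExtend}
If $|S| \leq k$, then every solution on $\cl(S)$ extends to a solution on any small set $T \supseteq \cl(S)$.
\end{lemma}
\begin{proof}
We use induction on $|T|$. If $T \neq \cl(S)$, then $T$ is not an $S$-core, so some $v \in T \setminus S$ has at most two neighbours in $T$. This $v$ lies outside $\cl(S)$, because every vertex of $\cl(S) \setminus S$ has at least three neighbours in $\cl(S)$. By induction, the given solution extends to a solution $g$ on $T \setminus \{v\}$. It remains to choose $g(v)$ so that
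$$h_e(g(v)) = b(e) + h_e(g(u))$$
for each edge $e = \{u, v\}$ with $u \in T$. There are at most two such edges, and their colours differ, so Lemma \ref{lemTwo} supplies a value.
\end{proof}

\begin{lemma}\label{lemGame}
$U_0 \equiv_{C^k} U_b$.
\end{lemma}
\begin{proof}
We give a winning strategy for Duplicator and apply Theorem \ref{thmHella}. At any point in the game, let $S$ be the set of vertices $v$ such that some $x_v^a$ is pebbled in $U_0$. Duplicator maintains a solution $g$ on $\cl(S)$ with the following property:
\begin{equation}\label{equInvariant}
\text{a pebble on $x_v^a$ in $U_0$ has its partner on $x_v^{a + g(v)}$ in $U_b$.}
\end{equation}
At the start, $S$ and $\cl(S)$ are empty. When Spoiler lifts a pair of pebbles, $S$ and $\cl(S)$ can only shrink, and Duplicator restricts $g$ accordingly. Now $|S| < k$. For each $v \in V$, the set $\cl(S \cup \{v\})$ is small and contains $\cl(S)$, so Lemma \ref{lemExtend} extends $g$ to a solution $g_v$ on it. Duplicator plays
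$$f(x_v^a) := x_v^{a + g_v(v)}.$$
This is a bijection, since it permutes the variables over each vertex. It respects the pebbles on the board, since $g_v(v) = g(v)$ for $v \in S$. If Spoiler places the pair on $x_v^a$ and $f(x_v^a)$, then Duplicator replaces $g$ by $g_v$, and (\ref{equInvariant}) continues to hold.

Finally, (\ref{equInvariant}) implies that the pebbles define a partial isomorphism. The map $x_v^a \mapsto x_v^{a + g(v)}$ is injective, and in both instances constraints occur only over edges of $H$. For an edge $e = \{u, v\}$ inside $S$, linearity and (\ref{equEdge}) give
$$h_e\big((a + g(u)) + (a' + g(v)) + z\big) = h_e(a + a' + z) + b(e).$$
So $x_u^a + x_v^{a'} = z$ is a constraint of $U_0$ if and only if $x_u^{a + g(u)} + x_v^{a' + g(v)} = z$ is a constraint of $U_b$.
\end{proof}

The main result is now immediate.

\begin{theorem}\label{thmMain}
For every $\alpha \in (0, 1]$ there is a positive integer
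$$q < 1536\,\alpha^{-2}\log_2(8/\alpha)$$
such that $\UG(q)$ has no FPC-definable $\alpha$-approximation algorithm, even if the inputs are restricted to \gug instances.
\end{theorem}
\begin{proof}
Take $q$ and $A$ as in Section \ref{secSystem}. They depend only on $\alpha$, and the bound on $q$ is (\ref{equQ}). Suppose that $\Theta$ is such an algorithm. Let $k$ be given by Theorem \ref{thmInvariance}, and build $U_0$ and $U_b$ for this $k$. By Lemma \ref{lemGame}, $\Theta(U_0) = \Theta(U_b)$. Lemma \ref{lemValues} then gives
$$\alpha q^2N = \alpha\opt(U_0) \leq \Theta(U_0) = \Theta(U_b) \leq \opt(U_b) < \alpha q^2N,$$
a contradiction.
\end{proof}

\section{Conclusion}\label{secConclusion}

The proof keeps the two halves of the lower bound apart. The gap comes from a single expectation over the right-hand sides, and uses only the number of edges of $H$. Indistinguishability holds for all right-hand sides, and uses only that small sets induce forests and that any two equations at a vertex can be solved together.

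The better of our two instances has only a $1/d$ fraction of its constraints satisfiable, which tends to zero with $\alpha$, as it does in \cite{Thesis}. The argument therefore does not recover the gaps with completeness $\frac12$ from \cite{Journal,DM}, nor does it address the FPC version of the Unique Games Conjecture. It would be interesting to know whether a gap of $(\frac12, \delta)$ has a comparably short proof.

\appendix
\section*{Appendix}

\section{Proof of Lemma \ref{lemGraph} (the base graph exists)}\label{appGraph}

We use a coloured form of the maximality argument of Erd\H{o}s and Sachs \cite{ES}.

\begin{proof}
Let $n := 2d^{6k}$. Among the graphs on $n$ vertices that are properly edge-coloured with $d$ colours and have no cycle of length at most $6k$, take one with the most edges. Fix a colour $c$. Any two vertices that meet no edge of colour $c$ are at distance less than $6k$, since otherwise we could join them by such an edge. All degrees are at most $d$, so there are at most $1 + d + \dots + d^{6k - 1} \leq n/2$ of these vertices. The edges of colour $c$ therefore cover at least $n/2$ vertices, and number at least $n/4$. Summing over the colours gives $N \geq dn/4$.
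\end{proof}

\section{The growth of $q$ in the original construction}\label{appGrowth}

This remark is not used in the proof. In the notation of \cite[Sec.\ 4.4]{Thesis}, the degree $d$, the bundle size $2^\ell$ and the number of labels $2^m$ are chosen so that
$$d \geq 16\alpha^{-2}(\ln d + 2), \qquad 2^\ell \geq d, \qquad 2^m \geq 2^\ell/\alpha.$$
These force $2^m = \Omega(\alpha^{-3}\log(1/\alpha))$, which exceeds the bound stated there by a factor of $1/\alpha$. Theorem \ref{thmMain} shows that the stated bound is nevertheless correct.

\end{document}
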